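\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Cutoff-Independent Tests of Low Scale Gravity via Gauge Boson Pair Production in $\gamma\gamma$ Collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Searches for Kaluza-Klein graviton exchange in $\gamma\gamma\to W^+W^-$ constrain a contact term whose coefficient $\lambda$ depends on unknown physics at the cutoff. We show that gauge boson pair production also has a reach in the fundamental scale $M_D$ which holds for every $\lambda$. The absorptive part of the graviton sum is calculable, and it interferes almost maximally with the Standard Model loop amplitudes for $\gamma\gamma\to\gamma\gamma,ZZ$. Adding a suitable multiple of a weighted $W$-pair count cancels the unknown real part and leaves an excess bounded below in terms of $M_D$ and the number $n$ of extra dimensions. At leading order and with statistical errors, the $5\sigma$ reach at a 2.4 TeV photon collider with 1 ab$^{-1}$ is 13, 9 and 7 TeV for $n=2$, 4 and 6. With ideal beams and efficiencies, independence of $\lambda$ costs at most about 4\% in reach. We also correct the published contact-term reach of the $W^+W^-$ channel.
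\end{abstract}

\section{Introduction}

In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD)~\cite{add}, gravity propagates in $n$ compact extra dimensions while the Standard Model (SM) is confined to a brane. The reduced Planck mass, the compact volume $V_n$ and the fundamental scale $M_D$ are related by~\cite{rules}
\begin{equation}
\bar M_{pl}^2=\frac{V_n}{(2\pi)^n}\,M_D^{n+2}\,,
\end{equation}
and the graviton appears as a nearly continuous tower of Kaluza-Klein (K-K) states.

Collider tests fall into two classes. The rate for real graviton emission measures $M_D$. For virtual exchange the sum over the tower diverges, and it is usually replaced by a dimension-8 operator with coefficient $8\lambda/M_s^4$. Rizzo~\cite{rizzo} studied this operator in $\gamma\gamma\to W^+W^-,ZZ$. For a 1 TeV parent collider and 100 fb$^{-1}$ he reported a discovery reach in $M_s$ of almost 11 TeV from $W$ pairs, a figure adopted in later surveys~\cite{gold}, and found $ZZ$ much less useful. Such a reach applies to $M_s/|\lambda|^{1/4}$. It says nothing about $M_D$ unless $\lambda$ is assumed known.

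The sum over the tower also has a finite imaginary part. Datta, Gabrielli and Mele~\cite{dgm} pointed out that this part is independent of the cutoff and studied it at the $Z$ pole. Rizzo~\cite{transverse} then showed that transversely polarized $e^+e^-$ beams detect it at $5\sigma$ up to $M_D\simeq(2.5\mbox{--}3)\sqrt{s_{ee}}$ for $n=3$ and $2\sqrt{s_{ee}}$ for $n=6$. These are the best reaches of this kind known to us. In photon collisions, Gounaris {\it et al.}~\cite{aa,zz} noted that the SM amplitudes for $\gamma\gamma\to\gamma\gamma,ZZ$ are mostly imaginary and suggested using them to look for new imaginary amplitudes, including those of K-K states. Graviton exchange in light-by-light scattering was examined in Refs.~\cite{lbl}. Berger and Zerbe~\cite{bz} included the interference of the complex graviton sum with the $ZZ$ loop, with the real part fixed by a choice of cutoff.

Here we make no such choice. We construct a linear combination of event counts whose excess over the SM has a positive lower bound, linear in the absorptive part, for any value of the real part. The $W^+W^-$ channel supplies the real part and the neutral channels supply the imaginary part. This inequality and the reach that follows from it are our main results. Along the way we find that the 11 TeV figure cannot be attained.

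\section{$\gamma\gamma\to VV$ via Complex Graviton Exchange}

Throughout, $\sqrt s$ is the $\gamma\gamma$ energy. Since the photon stress tensor is traceless, exchange of the tower gives~\cite{rules}
\begin{equation}
{\cal M}_{grav}=S(q^2)\,T^{\mu\nu}T'_{\mu\nu}\,,\qquad
S(q^2)=\frac{1}{\bar M_{pl}^2}\sum_k\frac{1}{m_k^2-q^2-i0}\,.
\label{amp}
\end{equation}
As in Ref.~\cite{rizzo}, we assume that the physics at the cutoff changes the function $S$ but preserves this universal form. The K-K spacing is far smaller than any beam energy spread, so in the interference terms the sum may be replaced by $M_D^{-n-2}\int d^nm$~\cite{gps}. Taking the imaginary part,
\begin{equation}
\varrho(\mu)\equiv{\rm Im}\,S(\mu)=\kappa_n\frac{\mu^{n/2-1}}{M_D^{n+2}}\,,\qquad
\kappa_n=\frac{\pi^{n/2+1}}{\Gamma(n/2)}\,.
\label{rho}
\end{equation}
We write
\begin{equation}
s^2S(s)=R+iI\,,\qquad I=\kappa_n\left(\frac{\sqrt s}{M_D}\right)^{n+2}.
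\end{equation}
In the convention of Ref.~\cite{rizzo}, $|R|=8|\lambda|s^2/M_s^4$. We leave $R$ arbitrary.

Light-by-light scattering also involves the real quantity $T(x)=s^2S(-xs)$ for $0<x<1$, for which we need only an upper bound. We assume that $S$ obeys a once-subtracted dispersion relation, with $\varrho$ given by Eq.~(\ref{rho}) for $\mu<4s$ and non-negative, but otherwise unknown, above. This includes a tower cut off anywhere above $2\sqrt s$, plus a contact term of any size and sign. The subtraction constant cancels in
\begin{equation}
R-T(x)=\frac{s^2}{\pi}\,{\rm P}\!\int_0^\infty d\mu\,\varrho(\mu)\left[\frac1{\mu-s}-\frac1{\mu+xs}\right].
\end{equation}
The bracket is negative for $\mu<s$ and positive for $\mu>s$. For $n\geq2$, $\varrho$ is non-decreasing on $(0,4s)$. The integral can therefore only decrease if we discard $\mu>4s$ and replace $\varrho(\mu)$ by $\varrho(s)$ in the rest. This gives
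\begin{equation}
T(x)\leq R+\frac{I}{\pi}\,\tau(x)\,,\qquad \tau(x)=\ln\frac{4+x}{3x}\,.
\label{disp}
\end{equation}

Now consider $\gamma(k_1)\gamma(k_2)\to V(p_1)V(p_2)$, where $V$ has mass $m$ and velocity $\beta$, and let $z=\cos\theta$. We use the variables
\begin{equation}
x=\frac{m^2-t}{s}=\frac{1-\beta z}{2}\,,\qquad y=1-x\,,\qquad w=xy=\frac{m^2+p_T^2}{s}\,.
\end{equation}
The two-photon matrix element of $T^{\mu\nu}$ vanishes for equal helicities ($J_z=0$). For opposite helicities ($J_z=\pm2$) both photons can be given the same polarization vector $\epsilon$, with $\epsilon^2=\epsilon\cdot k_{1,2}=0$, and the matrix element is $s\,\epsilon^\mu\epsilon^\nu$. We contract this with the stress tensor of the vector field and denote the conjugated final polarization vectors by $V_{1,2}$. The $s$-channel amplitude is then ${\cal M}_{grav}=(R+iI){\cal P}$, where
\begin{align}
s{\cal P}={}&s\,(\epsilon\cdot V_1)(\epsilon\cdot V_2)-2(\epsilon\cdot p_1)^2\,V_1\cdot V_2\nonumber\\
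&-2(\epsilon\cdot p_1)\big[(p_2\cdot V_1)(\epsilon\cdot V_2)-(p_1\cdot V_2)(\epsilon\cdot V_1)\big].
\label{P}
\end{align}
This is the opposite-helicity case of the matrix element of Ref.~\cite{rizzo}. Inserting the polarization vectors gives, up to phases,
\begin{align}
{\cal P}_{\pm\mp}&=\tfrac14(1\pm z)^2, & {\cal P}_{\pm\pm}&=\tfrac14(1-\beta^2)(1-z^2),\nonumber\\
{\cal P}_{00}&=\tfrac14(2-\beta^2)(1-z^2), & {\cal P}_{\pm0}={\cal P}_{0\mp}&=(1\pm z)\sqrt{\tfrac18(1-\beta^2)(1-z^2)}\,,
\end{align}
in agreement with Ref.~\cite{bz}. Their squares sum to
\begin{equation}
\Sigma\equiv\sum|{\cal P}|^2=\left(1-\frac{p_T^2}{s}\right)\left(1-\frac{3p_T^2}{s}\right)\;\longrightarrow\;1-4w+3w^2
\end{equation}
at high energy. The separate terms in ${\cal P}_{00}$ grow like $s/m^2$, but this growth cancels. The longitudinal fraction of the graviton cross section therefore tends to $1/13$, not to the value near unity quoted in Ref.~\cite{rizzo}.

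For $\gamma\gamma\to\gamma\gamma$, crossing adds the $t$- and $u$-channel exchanges. The non-vanishing amplitudes are
\begin{equation}
{\cal M}^{grav}_{+-+-}=y^2\,[R+iI+T(x)]\,,\qquad {\cal M}^{grav}_{++++}=T(x)+T(y)\,,
\label{gg}
\end{equation}
together with ${\cal M}_{+--+}$, obtained by $x\leftrightarrow y$, and their parity images.

Backscattered photons~\cite{telnov} can be prepared with mostly opposite helicities near the peak of their spectrum. We let ${\cal L}$ be the $J_z=\pm2$ luminosity at energy $\sqrt s$ and $\rho{\cal L}$ the accompanying $J_z=0$ luminosity, and we define ${\cal N}={\cal L}/(16\pi s)$. Everything below holds at each $s$ separately, so for a broad spectrum the significances of the mass bins can be added in quadrature.

In each channel we sum the weight $w$ over all events,
\begin{equation}
O_V=\sum_{\rm events}w\,,\qquad
\langle O_V\rangle={\cal N}f_V\int dx\,w\,|{\cal M}|^2,\qquad
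{\rm Var}\,O_V={\cal N}f_V\int dx\,w^2|{\cal M}|^2 .
\label{count}
\end{equation}
Here $f_V$ is the efficiency. The squared amplitude is summed over final helicities, includes the $J_z=0$ term with weight $\rho$, and carries a factor $1/2$ for identical particles. We write $\Delta O_V$ for the excess over the SM mean and define significance as the mean excess divided by the SM standard deviation. Unless stated otherwise, integrals run over $0.1<x<0.9$, which at high energy is the cut $|z|<0.8$ of Ref.~\cite{rizzo}.

\section{Results}

We treat the three final states in turn and then collect the search reaches.

\subsection{$\gamma\gamma\to W^+W^-$}

For opposite helicities the tree-level SM amplitude~\cite{wsm} has the same spin structure as Eq.~(\ref{P}). To see this, recall that in a source-free electromagnetic field the $W$ obeys $(D^2+m^2)W_\mu+2ieF_{\mu\nu}W^\nu=0$. Each photon thus contributes a vertex
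\[
2e\,[(\epsilon\cdot p_1)\eta_{\mu\nu}+G_{i\mu\nu}]\,,\qquad G_{i\mu\nu}=k_{i\mu}\epsilon_\nu-\epsilon_\mu k_{i\nu}\,,
\]
and the seagull vanishes because $\epsilon^2=0$. One has $(G_1G_2)_{\mu\nu}=(G_2G_1)_{\mu\nu}=-\frac s2\epsilon_\mu\epsilon_\nu$, so the $t$- and $u$-channel numerators are equal. Using $k_1+k_2=p_1+p_2$,
\[
V_1\cdot\big[(\epsilon\cdot p_1)^2+(\epsilon\cdot p_1)(G_1+G_2)+G_1G_2\big]\cdot V_2=-\tfrac12 s{\cal P}\,.
\]
We multiply by $-4e^2[(m^2-t)^{-1}+(m^2-u)^{-1}]=-4e^2/(sw)$ and add graviton exchange to obtain
\begin{equation}
{\cal M}=\left(\frac{2e^2}{w}+R+iI\right){\cal P}\,.
\label{fact}
\end{equation}
This is exact in $m$ and resembles the factorization of gravitational Compton amplitudes~\cite{css}. It shows that $w$ is the optimal weight~\cite{opt} for $R$ when $\rho=0$. It also shows that at this order no $W$-pair observable with circularly polarized photons is linear in $I$.

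Equation~(\ref{fact}) gives $|{\cal M}|^2-|{\cal M}_{SM}|^2=\Sigma\,(4e^2R/w+R^2+I^2)$. The $J_z=0$ events receive no graviton contribution and have $|{\cal M}|^2=4e^4/w^2$, up to terms of order $m^2/s$ which we drop from now on. With $\omega_W=\int\Sigma\,dx=0.269$, we define $\hat R=\Delta O_W/(4e^2{\cal N}f_W\omega_W)$. Its mean and its SM variance are
\begin{equation}
\langle\hat R\rangle=R+\frac{R^2+I^2}{4e^2\omega_W}\int w\Sigma\,dx\;\geq\;R\,,\qquad
\sigma_R^2=\frac{\omega_W+0.8\rho}{4{\cal N}f_W\omega_W^2}\,.
\label{Rhat}
\end{equation}
For $\sqrt s=0.8$ TeV, ${\cal L}=100$ fb$^{-1}$, $\rho=0.1$ and $f_W=0.5$, we find $\sigma_R=1.4\times10^{-3}$. This corresponds to a $5\sigma$ reach $M_s=4.6$ TeV for $|\lambda|=1$.

No analysis can raise this to 11 TeV. In any bin, the square root of the expected count is a norm of the amplitude. The triangle inequality then gives $\chi^2\equiv4\sum_{\rm bins}(\sqrt N-\sqrt{N_{SM}})^2\leq4N_G$, where $N_G$ is the number of events from graviton exchange alone. Over all angles, and for a real contact term,
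\[
N_G={\cal N}R^2\beta\left(1-\tfrac23\beta^2+\tfrac1{10}\beta^4\right).
\]
Even with all 100 fb$^{-1}$ in the $J_z=2$ state at the endpoint $\sqrt s=0.83$ TeV, this is only $7.2\times10^6({\rm TeV}/M_s)^8$. Hence $\chi^2<0.14$ at $M_s=11$ TeV, and a $5\sigma$ signal requires $M_s\lesssim5.7$ TeV.

\subsection{$\gamma\gamma\to\gamma\gamma$}

For $s,|t|,|u|$ large compared with the squared loop masses, the SM one-loop amplitudes~\cite{aa} can be written as
\begin{equation}
F_{+-+-}=\alpha^2\Big[16\frac yx K+c_gg+c_DD\Big],\qquad
F_{++++}=\alpha^2\Big[\frac{16}{xy}K+c_gg_0+c_DD_0\Big].
\label{loop}
\end{equation}
With $L=\ln(s/m_W^2)$, $\ell=\ln x+i\pi$ and $\ell_0=\ln(x/y)$, the functions are
\begin{align}
K&=-LH+\ln x\ln y+i\pi(L+y\ln x+x\ln y), & H&=-x\ln x-y\ln y,\nonumber\\
g&=1+\frac{1+x}{y}\,\ell+\frac{1+x^2}{2y^2}\,D, & D&=\ell^2+\pi^2,\nonumber\\
g_0&=1+(y-x)\,\ell_0+\frac{x^2+y^2}{2}\,D_0, & D_0&=\ell_0^2+\pi^2.
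\end{align}
The $W$ loop supplies the $K$ term and $(c_g,c_D)=(12,10)$. A Dirac fermion supplies $(-8Q^4,0)$, and a scalar of unit charge would supply $(4,-2)$. The SM totals are $c_g=12-8\cdot\frac{44}{9}=-27.11$ and $c_D=10$. Each remaining helicity amplitude, two for $J_z=2$ and three for $J_z=0$, has modulus $\alpha^2|c_g|$.

It is convenient to separate the real and imaginary parts as
\begin{equation}
F_{+-+-}=16\alpha^2\frac yx\,(-h+i\pi l)\,,\qquad F_{++++}=\frac{16\alpha^2}{xy}\,(-h_0+i\pi l_0)\,,
\label{hl}
\end{equation}
where $h=LH-a$, $l=L-b$, $h_0=LH-a_0$ and $l_0=L-b_0$. The functions $a,b,a_0,b_0$ depend only on $x$ and are listed in Table~1. All of $h,l,h_0,l_0$ are positive at the energies considered.

As $L\to\infty$ the ratio of the real to the imaginary part is $-H/\pi$, and $H/\pi\leq(\ln2)/\pi=0.22$. The table shows that this remains a good guide down to $L=4.6$. The SM amplitude is thus nearly in phase with $iI$. By the optical theorem, these two imaginary parts are the elastic shadows of $\gamma\gamma\to W^+W^-$ and of invisible graviton production.

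\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc|ccc|ccc}
\hline
 & & & & \multicolumn{3}{c|}{$\gamma\gamma$} & \multicolumn{3}{c}{$ZZ$}\\
$x$ & $H$ & $\tau$ & $b_0$ & $a$ & $b$ & $a_0$ & $a$ & $b$ & $a_0$\\
\hline
0.1&0.325&2.615&2.083&0.330&2.092&0.266&0.684&2.468&1.238\\
0.2&0.500&1.946&1.332&0.471&1.363&0.406&0.844&1.937&1.779\\
0.3&0.611&1.564&0.950&0.544&0.999&0.491&0.894&1.726&2.102\\
0.4&0.673&1.299&0.754&0.575&0.818&0.539&0.886&1.672&2.280\\
0.5&0.693&1.099&0.693&0.575&0.770&0.554&0.840&1.735&2.337\\
0.6&0.673&0.938&0.754&0.546&0.843&0.539&0.761&1.906&2.280\\
0.7&0.611&0.806&0.950&0.489&1.048&0.491&0.651&2.201&2.102\\
0.8&0.500&0.693&1.332&0.399&1.439&0.406&0.508&2.674&1.779\\
0.9&0.325&0.596&2.083&0.263&2.197&0.266&0.317&3.508&1.238\\
\hline
\end{tabular}
\caption{The functions appearing in Eqs.~(\ref{disp}) and (\ref{hl}).}
\end{table}

We now insert Eqs.~(\ref{gg}) and (\ref{hl}) into Eq.~(\ref{count}). The two $J_z=2$ helicity configurations contribute equally, which cancels the factor $1/2$. The pure graviton terms are non-negative, and dropping them leaves
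\begin{equation}
\langle\Delta O_\gamma\rangle\geq32\alpha^2{\cal N}f_\gamma\int dx\,\Big\{y^4\big[\pi lI-h\,(R+T)\big]-\rho\,h_0T\Big\}.
\end{equation}
The function $T$ appears only with negative coefficients, so the upper bound (\ref{disp}) is the one we need. With $\omega=\int y^4dx=0.1181$, it gives
\begin{equation}
\langle\Delta O_\gamma\rangle\geq32\alpha^2{\cal N}f_\gamma\omega\,(AI-BR)\,,\qquad
{\rm Var}\,O_\gamma=256\alpha^4{\cal N}f_\gamma\omega\,C\,,
\label{Og}
\end{equation}
where the variance is that of the SM and
\begin{align}
\omega A&=\int dx\,\Big[\pi y^4l-\frac\tau\pi\,(y^4h+\rho h_0)\Big],\qquad
\omega B=\int dx\,\big[2y^4h+\rho h_0\big],\nonumber\\
\omega C&=\int dx\,\Big[y^4(h^2+\pi^2l^2)+\frac\rho2(h_0^2+\pi^2l_0^2)+\Big(1+\frac{3\rho}2\Big)\frac{c_g^2w^2}{256}\Big].
\label{ABC}
\end{align}
Applying Simpson's rule to Table~1, we obtain
\begin{align}
A&=2.851L-3.91-\rho\,(1.51L-1.21),\nonumber\\
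B&=1.041L-0.95+\rho\,(3.91L-3.15),\nonumber\\
C&=10.15L^2-26.8L+20.3+\rho\,(34.6L^2-74.4L+46.5).
\end{align}

A positive $R$ could hide the excess in this channel. However, since $A$ and $B$ are both positive, it would then produce an excess of $W$ pairs. We therefore form
\begin{equation}
\hat I=\frac{\Delta O_\gamma}{32\alpha^2{\cal N}f_\gamma\omega A}+\frac BA\,\hat R\,,
\label{Ihat}
\end{equation}
whose mean vanishes in the SM. By Eqs.~(\ref{Rhat}) and (\ref{Og}), the terms linear in $R$ cancel, and
\begin{equation}
\langle\hat I\rangle\;\geq\;\kappa_n\left(\frac{\sqrt s}{M_D}\right)^{n+2}\qquad\mbox{for every }R\,.
\label{main}
\end{equation}
No expansion in $R$ or $I$ has been made, since all the quadratic terms increase the left-hand side. The two samples are independent, so the SM variance of $\hat I$ is
\begin{equation}
\sigma_I^2=\frac{1}{4{\cal N}\omega\eta}\,,\qquad
\frac1\eta=\frac1{A^2}\left[\frac{C}{f_\gamma}+\frac{B^2\,\omega\,(\omega_W+0.8\rho)}{f_W\,\omega_W^2}\right].
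\label{eta}
\end{equation}
Whatever the value of $\lambda$, the significance is then at least $Z$ for
\begin{equation}
M_D\leq\sqrt s\,\left[\frac{\kappa_n^2\,\omega\eta\,{\cal L}}{4\pi s\,Z^2}\right]^{1/(2n+4)}.
\label{reach}
\end{equation}

Little can be gained from a better analysis of these events. Suppose that $R$ and $T$ were known to vanish and that the photon helicities could be measured. The Fisher information on $I$ at the SM point would be at most
\[
{\cal N}f_\gamma\int dx\,\frac{(2y^2\,{\rm Im}F_{+-+-})^2}{|F_{+-+-}|^2}\;\leq\;4{\cal N}f_\gamma\omega\,,
\]
and $W$ pairs add nothing to it. This ceiling corresponds to $\eta=f_\gamma$. For $\rho=0$ and unit efficiencies, Eq.~(\ref{eta}) gives $\eta=0.715$ at $L=4.6$, rising to $0.765$ as $L\to\infty$. Since $0.715^{1/8}=0.96$, the reach is within about 4\% of the ceiling for $n=2$, and closer for larger $n$.

\subsection{$\gamma\gamma\to ZZ$}

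Only the $s$-channel contributes to $ZZ$ production, so the dispersive assumption behind Eq.~(\ref{disp}) is not needed here. We keep the transverse SM amplitudes, which dominate at high energy~\cite{zz,bz}. They follow from Eq.~(\ref{loop}) by changing two of the four couplings. The Goldstone part of the $W$ loop has $Z$ coupling $\cot2\theta_W$ in units of $e$, the rest of that loop has $\cot\theta_W$, and a fermion enters through $Q^2(g_V^2+g_A^2)$.

For $\sin^2\theta_W=0.23$ we extract a common factor $\cot^2\theta_W$ and find
\[
c_g=8+4(0.123)-8(0.959)=0.82\,,\qquad c_D=12-2(0.123)=11.75\,.
\]
Here $0.123$ and $0.959$ are the Goldstone and summed fermion coupling factors relative to $\cot^2\theta_W$.

The argument of the previous subsection now applies with $T=0$ and $\alpha^2\to\alpha^2\cot^2\theta_W$. Thus $\omega A=\pi\int y^4l\,dx$ and $\omega B=\int y^4h\,dx$, while $C$ keeps the form in Eq.~(\ref{ABC}). From Table~1,
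\begin{align}
A&=\pi L-6.17\,,\qquad B=0.520L-0.82\,,\nonumber\\
C&=10.15L^2-39.6L+39.4+\rho\,(34.6L^2-80.6L+58.5)\,.
\end{align}
Equations~(\ref{main})--(\ref{reach}) hold with these coefficients and $f_\gamma\to f_Z$. In this case the part of $\langle\hat I\rangle$ linear in the graviton amplitude equals $I$. The $W^+W^-$ and $ZZ$ channels together therefore measure the complex function $S(s)$. If a signal is seen, its scaling $I\propto s^{n/2+1}$ determines $n$.

\subsection{Search Reaches}

We take $\rho=0.1$, $f_\gamma=0.9$ and $f_W=0.5$. Table~2 gives the result of Eq.~(\ref{reach}) for the $\gamma\gamma$ and $W^+W^-$ channels at three machines. The first two correspond to parent colliders of 1 and 3 TeV. Using $ZZ$ in place of $\gamma\gamma$, with $f_Z=0.1$, gives $\eta=0.060$--$0.068$. This lowers the entries by 20\% for $n=2$ and by 11\% for $n=6$.

\begin{table}[t]
\centering\small
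\begin{tabular}{cc|cc|ccccc}
\hline
$\sqrt s$ (TeV)&${\cal L}$ (ab$^{-1}$)&$\eta$&$10^3\sigma_I$&$n=2$&3&4&5&6\\
\hline
0.8&0.1&0.363&2.20&4.4 (5.5)&3.6 (4.3)&3.0 (3.5)&2.6 (3.0)&2.3 (2.6)\\
2.4&1&0.386&2.02&13.4 (17.0)&10.9 (13.2)&9.1 (10.7)&7.9 (9.0)&6.9 (7.8)\\
10&10&0.397&2.62&52 (66)&43 (52)&36 (43)&32 (36)&28 (31)\\
\hline
\end{tabular}
\caption{Reach in $M_D$, in TeV, at $5\sigma$ (95\% CL, $Z=1.96$), valid for any $\lambda$. Errors are statistical, and ${\cal L}$ is the $J_z=\pm2$ luminosity in the peak.}
\end{table}

These numbers can be compared with three other methods.

First, $W$ pairs alone give only $\langle\hat R\rangle=0.48I^2$ when $R=0$. At the first machine their $5\sigma$ reach is then 2.4 TeV for $n=2$ and 1.7 TeV for $n=6$, and a negative $R$ can cancel even this signal in $\hat R$. The corresponding reaches of $\hat I$ are 4.4 and 2.3 TeV, with no cancellation possible.

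Second, at a 1 TeV $e^+e^-$ collider the transverse asymmetry of Ref.~\cite{transverse} reaches 2.5--3 TeV for $n=3$ and about 2 TeV for $n=6$. With the same parent energy we obtain 3.6 and 2.3 TeV from 100 fb$^{-1}$, and 4.5 and 2.6 TeV from 1 ab$^{-1}$. The asymmetry is, however, less exposed to errors in the SM rates.

Third, the CLIC design study~\cite{clic} quotes 14, 9 and 6 TeV for $n=2,4,6$ from real emission at 3 TeV with 1 ab$^{-1}$. This corresponds to about $3.3\sigma$, and the study notes that optimized cuts could do substantially better. At the same significance our second machine gives 14.9, 9.8 and 7.3 TeV, provided 1 ab$^{-1}$ is collected in the $\gamma\gamma$ peak.

LHC monojet searches already require $M_D>11.2$ TeV for $n=2$ and $M_D>5.9$ TeV for $n=6$~\cite{atlas}. The first row of Table~2 thus serves only for comparison with earlier work, while the other two go beyond these limits.

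The luminosity uncertainty can be eliminated. We extend the $W$ sample to $0.02<x<0.98$ and give it the weight $w-w_0$. Over this range let
\[
p_k=\int w^{k-2}\,\Sigma\,dx\,,\qquad m_k=\int w^{k-2}(\Sigma+\rho)\,dx\,,
\]
so that $(p_1,p_2,p_3)=(4.44,\,0.395,\,0.054)$ and $(m_0,m_1,m_2)=(96.6,\,5.22,\,0.491)$. In Eq.~(\ref{Rhat}) and the definition of $\hat R$ we then replace
\[
\omega_W\to p_2-w_0p_1\,,\qquad \int w\Sigma\,dx\to p_3-w_0p_2\,,
\]
and the numerator of $\sigma_R^2$ becomes $m_2-2w_0m_1+w_0^2m_0$.

Before the SM means are subtracted, the two terms in Eq.~(\ref{Ihat}) have expectations $k_\gamma$ and $(B/A)e^2(m_1-w_0m_0)/(p_2-w_0p_1)$. Equation~(\ref{count}) gives $k_\gamma=0.04$--$0.11$ for the three machines. The two expectations cancel for $w_0=0.055$--$0.057$, so no subtraction involving the luminosity is needed. Both $p_2-w_0p_1$ and $p_3-w_0p_2$ remain positive, and Eq.~(\ref{main}) still holds. The variance $\sigma_R^2$ roughly doubles, which lowers the reach by about 2\% or less.

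Errors in the SM predictions remain. A fractional error $\delta_\gamma$ in the photon-pair rate shifts $\hat I$ by $k_\gamma\delta_\gamma$, and an error $\delta_W$ in the central $W$-pair rate shifts it by about $0.5\,\delta_W$. Table~2 therefore requires $\delta_\gamma\lesssim2\%$ and $\delta_W\lesssim0.3\%$, including the effects of acceptance and of the uncertainty in $\rho$. With $\delta_W=1\%$, $\sigma_I$ rises to about $5.5\times10^{-3}$. The reach then falls by about 20\% for $n=2$ and 10\% for $n=6$.

All amplitudes have been taken at their lowest non-vanishing order. The high-energy forms of the loops are least accurate in the first row; for $ZZ$ the error in the imaginary parts is about 10\% at 1 TeV~\cite{zz}. Electroweak corrections~\cite{dds} must be included in the SM predictions of a real analysis. An overall rescaling of a SM amplitude does not change $\eta$, but corrections to the phases and to the graviton vertices do, and we have not computed these.

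\section{Summary and Conclusions}

Gauge boson pair production at a photon collider can test the ADD model without a value for the contact coefficient $\lambda$. Our conclusions are the following.

\begin{itemize}
\item In $\gamma\gamma\to W^+W^-$, graviton exchange multiplies every opposite-helicity amplitude by the same factor, and at linear order only the real part of the graviton sum is measured. For $|\lambda|=1$, a 1 TeV parent collider and 100 fb$^{-1}$, the $5\sigma$ reach in $M_s$ cannot exceed about 5.7 TeV.

\item The channels $\gamma\gamma\to\gamma\gamma$ and $ZZ$ are nearly optimal probes of the absorptive part. Combined with $W$ pairs, they give the bound (\ref{main}) and the reach (\ref{reach}) for every $\lambda$. The $ZZ$ version assumes only the universal form of graviton exchange. The $\gamma\gamma$ version also assumes a once-subtracted dispersion relation with a positive spectral density. Independent, non-universal operators are outside both statements.

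\item At leading order, the statistical $5\sigma$ reach in $M_D$ ranges from about $5.5\sqrt s$ for $n=2$ to $2.9\sqrt s$ for $n=6$. It exceeds the earlier cutoff-independent reach from virtual exchange and is comparable to that of real emission at the same parent energy.
\end{itemize}

A study including electroweak corrections and detector response is needed to establish how much of this reach an experiment can retain.

\end{document}
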